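# From Adaptive Reinforcement Learning Logs to I.I.D. Samples: Off-Policy Inference Under Misspecification and Carryover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent methods give valid inference for misspecified M-estimators after bandit algorithms that never converge. They need i.i.d. contexts, so a treatment cannot affect later rounds. We allow such effects by reducing the problem to i.i.d. sampling. The data are one trajectory of length $T$ from a Markov decision process with a general state space and transition densities bounded above and below. The logging policy is arbitrary, apart from overlap and recorded propensities. We give a rule that selects a constant fraction of the rounds so that, up to total variation error $T^{-k}$ for any prescribed $k$, they are i.i.d. draws from the stationary law of the evaluation policy. The rule needs a pilot model of the transitions, which may converge at any polynomial rate. Every procedure valid for i.i.d. data then applies, including sandwich inference under misspecification. The evaluation policy may change after each draw, so on-policy learners can be replayed from the log. Lower bounds show that a polynomial pilot rate is necessary, both for the reduction and for honest root-$T$ confidence intervals.

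## 1 Introduction

Experiments in mobile health and online services are often run by algorithms that learn while they assign treatments. The feedback from outcomes to assignments can destroy asymptotic normality, even for least squares in a correct linear model (Lai and Wei, 1982; Deshpande et al., 2018). In contextual bandits, reweighting restores it for policy values (Hadad et al., 2021; Bibaut et al., 2021) and for correctly specified M-estimators (Zhang et al., 2021).

Leiner, Dunn and Ramdas (2025) drop correct specification. They define a projection parameter under a fixed evaluation policy and cover it without requiring the logging policy to converge. Guo and Xu (2026) also study misspecified bandits, and Leiner et al. (2026) treat smooth functionals of nonparametric M-estimands. These works assume i.i.d. contexts, so that one importance weight carries a logged round to the evaluation law.

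That assumption excludes carryover. A notification causes fatigue, and a discount depletes inventory. In a Markov decision process the evaluation policy has its own long-run distribution of states, and reaching it by importance weighting takes a long product of weights. This is the curse of horizon (Liu et al., 2018). Under mixing alone, it makes the best rate polynomially slower than $T^{-1/2}$ (Hu and Wager, 2023; Mehrabi and Wager, 2024).

Doubly robust estimators recover root-$T$ inference for the policy value when the logging policy is fixed and two nuisance errors have product $o(T^{-1/2})$ (Kallus and Uehara, 2022; Liao et al., 2022). Shi et al. (2021), in the spirit of Robins et al. (2008), debias repeatedly to allow any polynomial rates. They assume stationary data and a bounded conditional visitation ratio. That ratio contains a point mass, so it is unbounded for continuous states. Adaptive logging has been treated for many short trajectories (Zhang et al., 2022), and for batchwise updates under smooth sieve models (Shi et al., 2022).

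Another approach changes the data instead of the estimator. Rejection sampling turns a bandit log into an on-policy sample (Li et al., 2011; Dudík et al., 2012). Mandel et al. (2016) extend this *replay* method to finite state spaces by storing transitions state by state, and Tang et al. (2022) first encode observations into discrete states. Both rely on repeated visits to a state, as do exact samplers for unknown finite chains (Lovász and Winkler, 1995). For a general uncontrolled chain, the splitting construction of Nummelin (1978) produces independent blocks but needs the true transition density. Bertail and Clémençon (2006) plug in an estimate, and their accuracy is limited by its rate.

### 1.1 Our Contributions

We show that replay extends to stationary sampling on general state spaces. Given a pilot transition model with $L^2$ error $\delta$, a selection rule of depth $r$ extracts $n$ rounds whose joint law is within about $\sqrt n\,(C\delta)^r$ of an i.i.d. stationary sample under the evaluation policy (Theorem 1). For fixed $r$, we can take $n$ proportional to $T$. To our knowledge this is new even for a fixed logging policy. It has four consequences.

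1. **All i.i.d. inference transfers.** This includes asymptotically exact root-$T$ confidence regions for misspecified M-estimators, under carryover and non-convergent logging (Corollary 1). The reduction places no condition on the loss or the estimand.
2. **Learners can be replayed.** Each draw may be requested under a policy chosen from the earlier draws (Theorem 2).
3. **Very little modeling is needed.** The pilot can be fitted on the same log. Any positive Hölder smoothness, in any dimension, yields order $T$ draws. With no smoothness, every fixed environment yields $T^{1-\xi}$ draws for any $\xi\in(0,1)$ (Corollary 2).
4. **The number of available draws is characterized.** A lower bound (Theorem 3) shows that the best possible number is $T^{1-\Theta(1/\log(1/\delta))}$, up to constant factors (Corollary 3).

### 1.2 Paper Outline

Section 2 defines the model and target. Section 3 gives the selection rule and its guarantees. Section 4 constructs pilots, Section 5 gives the lower bounds, and Section 6 discusses limitations. The proofs are in the Appendix.

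### 1.3 Notation

Write $[n]=\{1,\dots,n\}$. Densities on the state space are taken with respect to a probability measure $\lambda$, and $\|\cdot\|$ is the norm of $L^2(\lambda)$ or $L^2(\lambda\otimes\lambda)$. For a function $f$ and a kernel $F$, put
$$(fF)(s')=\int f(s)F(s,s')\,\lambda(ds),$$
so that $\|fF\|\le\|f\|\,\|F\|$. Products and powers of kernels denote composition, and $f\cdot g$ is a pointwise product. We write TV for total variation distance and KL for Kullback–Leibler divergence. All spaces are standard Borel.

## 2 Problem Setup

Round $t$ begins in a state $S_t$, which carries all effects of earlier rounds. A context $X_t$ is observed, an action $A_t$ is chosen from a finite set, and an outcome $Y_t$ follows. Let $O_t=(S_t,X_t,A_t,Y_t,S_{t+1})$ and $\mathcal H_{t}=\sigma(S_1,O_1,\dots,O_{t})$.

**Assumption 1 (Markov dynamics).** Given $\mathcal H_{t-1}$, the law of $X_t$ depends only on $S_t$. Given $(\mathcal H_{t-1},X_t,A_t)$, the law of $(Y_t,S_{t+1})$ depends only on $(S_t,X_t,A_t)$. Neither kernel varies with $t$.

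The initial state is arbitrary. The action is drawn from $\pi_t(\cdot\mid S_t,X_t)$, where $\pi_t$ is any $\mathcal H_{t-1}$-measurable policy. The *log* consists of $O_1,\dots,O_T$ and the probabilities of the chosen actions. Let $\pi_e$ be a known evaluation policy.

**Assumption 2 (Overlap).** For a known $\varepsilon\in(0,1]$, we have $\pi_t(a\mid s,x)\ge\varepsilon\,\pi_e(a\mid s,x)$ for all $t,s,x,a$.

**Assumption 3 (Bounded transition density).** For known $\lambda$, $L\ge1$ and $b\ge2$, the $L$-step transition kernel of the state under $\pi_e$ has a density $p$ with $1/b\le p(s,s')\le b$.

Assumption 3 holds for irreducible aperiodic finite chains, for continuous positive densities on a compact space, and for their finite-lag versions. It places no smoothness condition on $p$ and no density condition on contexts or outcomes. Contextual bandits are the case of a single state.

By Doeblin's theorem, the state has a unique stationary density $\mu=\mu p$ under $\pi_e$, and $1/b\le\mu\le b$. Let $Q$ be the law of one round played by $\pi_e$ from a state with density $\mu$. For a possibly misspecified criterion $m_\theta$, the target is
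$$\theta^\star=\operatorname*{argmax}_{\theta\in\Theta}\ \mathbb E_Q[m_\theta(O)].$$
With a single state, this is the parameter of Leiner, Dunn and Ramdas (2025).

**Example 1 (Effect of carryover).** Take binary states and actions, with $\mathbb P(S_{t+1}=1\mid S_t,A_t)=\frac14+\frac12A_t$ and $Y_t=A_t-4S_t$. The long-run mean outcome is $-2$ if we always treat and $-1$ if we never treat. Under uniform logging, one-step importance weighting converges to $-1$ and $-2$ respectively. It reverses the sign of the effect.

**Choice of estimator.** We will apply an ordinary i.i.d. estimator to a selected set of rounds. The obvious selection waits until the logger has imitated $\pi_e$ long enough for the state to mix. For $n$ draws this generally takes runs of length proportional to $\log n$, which are polynomially rare. We use a rough model to replace them with runs of bounded length.

**Assumption 4 (Pilot).** We are given a Markov transition density $\hat p$, fixed before the log is read, with $1/b\le\hat p\le b$ and $\|\hat p-p\|\le\delta$.

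## 3 Main Results

From the pilot, compute its stationary density $\hat\mu$ and the kernel
$$\hat G=\sum_{i\ge1}(\hat p-1/b)^i,$$
where $1/b$ is the constant kernel. We have $0\le\hat G\le b^2$ (Lemma 3). Let $M$ be the smallest odd integer with $M\ge2b^6$, and put
$$\kappa=M\binom{M-1}{(M-1)/2}2^{1-M}.$$
Fact 4 gives $\kappa\ge b^3$.

Fix a depth $r\ge1$ and cut the log into consecutive blocks of $\ell=2rL+1$ rounds. Within a block, let $Z_i$ be the state at the start of round $iL+1$, for $i=0,\dots,2r$. Each random decision below uses fresh independent randomness.

> **Algorithm 1 (Selection of stationary rounds).**
>
> **Draw(1).** Read the next unused block and accept it with probability
> $$\prod_{t\in\text{block}}\frac{\varepsilon\,\pi_e(A_t\mid S_t,X_t)}{\pi_t(A_t\mid S_t,X_t)}\ \prod_{i=1}^{r}\frac{\hat\mu(Z_{i+1})}{b^2\,\hat p(Z_i,Z_{i+1})}.\tag{1}$$
> Repeat until a block is accepted, and return it.
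>
> **Draw($k+1$), for $1\le k<r$.**
> 1. Call Draw($k$) $M+1$ times. The first $M$ blocks are *voters* and the last is the *candidate*. Let $z$ be the candidate's state $Z_{r+k+1}$.
> 2. Voter $i$, whose states are $Z^{(i)}$, casts a vote in $\{-1,1\}$ with mean
> $$\frac{\hat G(Z^{(i)}_{r+k+1},z)-\hat G(Z^{(i)}_{r+k},z)}{\kappa\,\hat\mu(z)}.\tag{2}$$
> 3. Return the candidate if most votes are $+1$. Otherwise start a new attempt at step 1.
>
> **Output.** Call Draw($r$) $n$ times, and let $\tilde O_i$ be the last round of the $i$th returned block. Report failure if the log runs out.

The quantity (1) lies in $[0,1]$ and (2) lies in $[-1,1]$, so the rule is well defined. Write $\mathsf P_f$ for the law of a path run under $\pi_e$ from an initial state with density $f$. The length of the path will be clear from context.

The first level removes adaptivity. The first product in (1) makes the block follow $\pi_e$. The second replaces $p$ by a kernel within $O(\delta)$ of rank one. Each weighted step therefore shrinks the influence of the past by a factor $O(\delta)$, however slowly the chain itself mixes.

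**Lemma 1.** *Suppose Assumptions 1–4 hold and $\delta\le1/(8b^3)$. There is a density $\nu$, depending only on $(p,\hat p,r)$, with $\|\nu-\mu\|\le13b^4\delta$ and the following properties. Conditionally on the past, each block is accepted with probability at least $\varepsilon^\ell(2b^2)^{-r}$. In an unending log, conditionally on everything before a call to* Draw(1)*, the law $R$ of the returned path from $Z_{r+1}$ onward satisfies*
$$\mathrm{KL}(R\,\|\,\mathsf P_\nu)\le2b^5(10b^3\delta)^{2r}.$$

The returned paths are thus nearly i.i.d., but they start from a biased density $\nu$. The later levels remove this bias. Voters that start from a density $\eta$ measure the residual $\eta p-\eta$ through real transitions, and $\hat G$ converts it into an approximate Newton correction.

The correction is small, but one voter's estimate of it is too noisy to serve as an acceptance probability. We divide the estimate by $\kappa$ and let the majority vote restore that factor. This is an approximate Bernoulli factory in the sense of Keane and O'Brien (1994).

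**Lemma 2.** *Suppose Assumptions 3–4 hold, and the $M+1$ paths in an attempt of* Draw($k+1$)*, read from $Z_{r+k}$ onward, are i.i.d. with law $\mathsf P_\eta$. Put $\Delta=\|\eta-\mu\|$ and assume $\delta+\Delta\le1/(24b^{14})$. Then the attempt succeeds with probability at least $1/4$. Given success, the candidate's path from $Z_{r+k+1}$ onward has law $\mathsf P_{\eta'}$, where*
$$\|\eta'-\mu\|\le24b^{14}(\delta+\Delta)\Delta.$$

Each level therefore uses $L$ more rounds of the block and gains a factor $O(\delta)$. Combining the two lemmas gives the main result.

**Theorem 1 (Reduction to i.i.d. sampling).** *Suppose Assumptions 1–4 hold, and put $C=b^{30}$. For every $r\ge1$ and every integer $n$ with*
$$1\le n\le\frac{\varepsilon^{2rL+1}}{L\,C^{r}}\;T,$$
*the output of Algorithm 1 satisfies*
$$\mathrm{TV}\Big(\mathrm{Law}(\tilde O_1,\dots,\tilde O_n),\ Q^{\otimes n}\Big)\le\sqrt n\,(C\delta)^r+2e^{-n}.\tag{3}$$

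The bound is nonasymptotic and uniform over logging policies. The exponent 30 has not been optimized. For fixed $L$ and $r$, the cost per draw is polynomial in $b$, although the mixing time can be of order $b$.

The guarantee holds from any history, so the target can change between draws.

**Theorem 2 (Replay).** *Let $\Pi$ be a measurably indexed family of policies with pilots, each satisfying Assumptions 1–4 with the same $(\varepsilon,L,b,\delta)$. Let $Q_\pi$ be the stationary law of a round under $\pi$. A learner chooses $\pi^{(i)}\in\Pi$ from $\tilde O_1,\dots,\tilde O_{i-1}$ and its own randomness, and $\tilde O_i$ is produced by* Draw($r$) *with $\pi_e=\pi^{(i)}$.*

*For $n$ as in Theorem 1, the learner's transcript is within the right side of (3), in total variation, of a transcript in which each $\tilde O_i$ is a fresh draw from $Q_{\pi^{(i)}}$.*

### An illustration: misspecified M-estimators

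Let $\hat\theta_T$ maximize $\sum_{i=1}^nm_\theta(\tilde O_i)$ over $\Theta\subset\mathbb R^d$. Define the usual sandwich matrix $\hat\Sigma=\hat H^{-1}\hat V\hat H^{-1}$, where
$$\hat H=\frac1n\sum_{i=1}^n\ddot m_{\hat\theta_T}(\tilde O_i),\qquad \hat V=\frac1n\sum_{i=1}^n\dot m_{\hat\theta_T}(\tilde O_i)\,\dot m_{\hat\theta_T}(\tilde O_i)^{\top}.$$

**Corollary 1.** *Suppose Assumptions 1–4 hold with $(\varepsilon,L,b)$ fixed and $\delta=O(T^{-\beta})$ for some $\beta>0$. Fix $r>1/(2\beta)$, and take the largest $n$ allowed by Theorem 1, so that $n\asymp T$. If*
$$\sqrt n\,\hat\Sigma^{-1/2}(\hat\theta_T-\theta^\star)\xrightarrow{d}N(0,I_d)$$
*under i.i.d. sampling from $Q$, then the same limit holds under every sequence of logging policies.*

The hypothesis is the classical one (White, 1982; van der Vaart, 1998, Chapter 5). No time-varying variance has to be estimated.

More generally, (3) bounds the change in the probability of *every* event. It therefore transfers the guarantees of quantile regression, estimators with cube-root limits, the bootstrap, distribution-function bands and conformal prediction. Taking $r>(k+1/2)/\beta$ makes the added error $o(T^{-k})$, so higher-order coverage accuracy is preserved as well.

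## 4 Practical Strategies for Pilot Estimation

### 4.1 Using external data

Theorem 1 uses only the bounds in Assumption 4. The pilot may come from a mechanistic model or from any method trained on an earlier study. If Assumption 4 fails with probability $\gamma$, conditioning on the pilot adds $\gamma$ to (3).

### 4.2 Using sequential sample splitting

The pilot can also be fitted on the first half of the log, with Algorithm 1 run on the second half. Cut the first half into $N=\lfloor T/(4L)\rfloor$ blocks of $2L$ rounds. In block $i$, let $Z_{i0},Z_{i1},Z_{i2}$ be the states after $0$, $L$ and $2L$ rounds, and let $W_i$ be the product of the ratios $\pi_e/\pi_t$ at the chosen actions.

Let $\mathcal K$ be the set of Markov transition densities with values in $[1/b,b]$. For a finite set $\mathcal Q\subset\mathcal K$, define
$$\hat p\in\operatorname*{argmin}_{q\in\mathcal Q}\sum_{i=1}^NW_i\Big\{\int q(Z_{i1},s)^2\lambda(ds)-2q(Z_{i1},Z_{i2})\Big\}.\tag{4}$$

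**Proposition 1.** *Under Assumptions 1–3, with probability at least $1-\gamma$,*
$$\|\hat p-p\|^2\le b^2\min_{q\in\mathcal Q}\|q-p\|^2+8b^2\varepsilon^{-2L}\sqrt{\frac{2\log(2|\mathcal Q|/\gamma)}{N}}.$$

This gives procedures that need no external data.

**Corollary 2.** *Suppose Assumptions 1–3 hold with $(\varepsilon,L,b)$ fixed.*

*(a) Suppose $p$ lies in a known class $\mathcal F\subset\mathcal K$ whose $L^2$ metric entropy at scale $u$ is $O(u^{-\omega})$, for some $\omega\in(0,\infty)$. For every $k>0$ there are $c>0$ and a procedure returning $\lfloor cT\rfloor$ rounds within total variation $O(T^{-k})$ of an i.i.d. sample from $Q$. The bound is uniform over these environments and all logging policies.*

*(b) For every $\xi\in(0,1)$ there is a procedure returning $\lfloor T^{1-\xi}\rfloor$ rounds whose total variation error is $o(T^{-k})$ for every $k$. This holds at each fixed environment, with no further assumption, uniformly over logging policies.*

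A Hölder ball of any smoothness $\alpha>0$, with states in $[0,1]^D$, satisfies (a) with $\omega=2D/\alpha$.

## 5 Lower Bounds

The requirement on the pilot cannot be weakened, even for non-adaptive logs. Let $\lambda$ be uniform on $[0,1)$, with no contexts and binary actions. Let $\pi_e$ always choose action 1, and let the logged actions be i.i.d. Bernoulli($\varepsilon$), where $\varepsilon<1$.

For $0<\delta\le1/2$, let $\mathfrak M(\delta)$ contain the environments with $S_1\sim\lambda$, outcomes in $\{-1,1\}$, and transition densities everywhere within $\delta$ of 1 under both actions. These satisfy Assumptions 1–4 with $L=1$, any $b\ge2$, and $\hat p\equiv1$.

**Theorem 3.** *Let $j\ge1$ be an integer.*

*(a) Suppose $n\ge\max\{40T\varepsilon^j,\ 1000(2/\delta)^{2j}\}$. For every randomized function of the log, there is an environment in $\mathfrak M(\delta)$ at which its law has total variation distance at least $1/2$ from $Q^{\otimes n}$.*

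*(b) Suppose an interval covers $\mathbb E_Q[Y]$ with probability at least $0.9$ throughout $\mathfrak M(\delta)$. At some environment in $\mathfrak M(\delta)$, with probability at least $1/2$, its length is at least*
$$\min\Big\{(\delta/j)^j,\ \tfrac14(T\varepsilon^j)^{-1/2}\Big\}.$$

Part (a) also covers procedures that synthesize new observations.

Now fix $L=1$, $b\ge2$ and $\varepsilon<1$. Let $n^\star$ be the largest $n\in[T]$ for which some procedure has total variation error at most $1/4$ whenever Assumptions 1–4 hold. Set $n^\star=1$ if there is no such $n$.

**Corollary 3.** *Let $0<\delta\le C^{-2}$ and $J=\log T/\log(1/\delta)$. Then*
$$\frac{\varepsilon T}{3}\Big(\frac{\varepsilon^2}{C}\Big)^{J+2}\le n^\star\le\max\big\{40\,T\varepsilon^{J/8-1},\ 1000\sqrt T\big\}.$$
*For a sequence of such errors $\delta_T$, the following are equivalent:*

1. *$\delta_T=O(T^{-\beta})$ for some $\beta>0$.*
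2. *$n^\star\asymp T$.*
3. *For outcomes in $[-1,1]$, there are intervals for $\mathbb E_Q[Y]$ with coverage at least $0.9$ and length $O(T^{-1/2})$, uniformly under Assumptions 1–4.*

When $\delta=T^{-\beta}$ we have $J=1/\beta$. Thus the exponential dependence on $1/\beta$ in our rule is unavoidable.

## 6 Conclusion

Under overlap and bounded transition densities, a model of any polynomial accuracy turns an adaptive log into an i.i.d. on-policy sample of proportional size. Several questions remain.

**Efficiency.** The rule discards most rounds, our constants are large, and we report no simulations. We do not claim semiparametric efficiency. For smooth targets in a contextual bandit, weighted estimators that use every round will usually be preferable. The exact constant in the exponent of Corollary 3 is open.

**Unbounded states.** Assumption 3 excludes queues and Gaussian autoregressions on their natural state spaces. There, the logger may rarely reach the tails of the stationary law.

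**Estimated propensities.** The first product in (1) uses the exact assignment probabilities. The later levels do not correct errors in them.

## Appendix A: Preliminaries

**Fact 1** (Cover and Thomas, 2006; Tsybakov, 2009). KL is convex and obeys the chain rule. Also $\mathrm{KL}(f\|g)\le\int(f-g)^2/g$ and $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$.

**Fact 2.** Suppose each trial in a sequence succeeds with conditional probability at least $a$ given the past. Among at least $4N/a$ trials, the probability of fewer than $N$ successes is at most $e^{-N}$.

Indeed, the count dominates a binomial variable with mean at least $4N$, and Chernoff's bound gives $e^{-9N/8}$.

**Fact 3** (Azuma, 1967). The average of $N$ martingale differences bounded by $c$ exceeds $\zeta$ in absolute value with probability at most $2\exp(-N\zeta^2/(2c^2))$.

**Fact 4.** Let $\psi(z)$ be the expected majority of $M=2h+1\ge3$ i.i.d. signs with mean $z$. Then $\kappa^2\ge M/2$, and
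$$|\psi(u/\kappa)-u|\le|u|^3/3\qquad\text{for }|u|\le\kappa.$$

*Proof.* Differentiating the binomial tail gives $\psi'(z)=\kappa(1-z^2)^h$, and $\psi(0)=0$. The bound $\binom{2h}{h}\ge4^h/(2\sqrt h)$ gives $\kappa^2\ge M/2\ge h$. Since $0\le\kappa-\psi'(z)\le\kappa hz^2$, we have $|\psi(z)-\kappa z|\le\kappa h|z|^3/3$. Put $z=u/\kappa$. ∎

The next lemma is a form of the classical perturbation identity for stationary laws (Schweitzer, 1968). Put $B=p-1/b$ and $G=\sum_{i\ge1}B^i$.

**Lemma 3.** *Both $G$ and $\hat G$ take values in $[0,b^2]$. For every $f\in L^2(\lambda)$ and every density $\eta\in L^2(\lambda)$,*
$$\|f(\hat G-G)\|\le2b^4\delta\|f\|,\qquad\|\hat\mu-\mu\|\le2b^3\delta,\qquad(\eta p-\eta)G=\mu-\eta p.$$

*Proof.* The kernel $B$ takes values in $[0,b]$ and its rows integrate to $1-1/b$. Hence $0\le B^i\le b(1-1/b)^{i-1}$, so $0\le G\le b^2$ and $I+G=(I-B)^{-1}$, where $I$ is the identity operator. The same holds for the pilot. Therefore
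$$\hat G-G=(I+G)(\hat p-p)(I+\hat G),$$
which has operator norm at most $(1+b^2)^2\delta\le2b^4\delta$.

Stationarity gives $\mu(I-B)=b^{-1}\mathbf 1$, so $\mu=b^{-1}\mathbf 1(I+G)$. The same formula for $\hat\mu$ gives the second bound.

Finally, $\eta-\mu$ integrates to zero, so $(\eta-\mu)p=(\eta-\mu)B$. Thus $\eta p-\eta=-(\eta-\mu)(I-B)$. Since $(I-B)G=B$, applying $G$ gives $-(\eta-\mu)B=\mu-\eta p$. ∎

## Appendix B: Deferred Proofs

### B.1 Proof of Theorems 1 and 2

Theorem 1 is the case of Theorem 2 with one policy, so we prove Theorem 2. We may assume $C\delta<1$, since otherwise (3) is trivial. Then $336b^{18}\delta\le1$.

Extend the log forever by repeating the policy $\pi_T$. Let the algorithm keep drawing after its $n$th output, using the last requested policy. Neither change affects what happens up to round $T$ or the $n$th output, whichever comes first.

The higher levels see a block returned by Draw(1) only from $Z_{r+1}$ onward. Call this part its *tail*. We compare the real experiment with a *hybrid* in which every call to Draw(1) returns a fresh tail with law $\mathsf P_\nu$. Here $\nu$ is the density from Lemma 1 for the policy currently requested. Put
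$$N_k=\{16(M+1)\}^{r-k}n,\qquad k\in[r],$$
and note that $16(M+1)\le36b^6$.

**The hybrid is close to the ideal experiment.** We claim that in the hybrid, conditionally on the past, each call to Draw($k$) returns a path whose law from $Z_{r+k}$ onward is $\mathsf P_{\eta_k}$. The density $\eta_k$ depends on the past only through the current policy, and $\Delta_k=\|\eta_k-\mu\|$ satisfies
$$\Delta_k\le13b^4\delta\,(336b^{18}\delta)^{k-1}.$$

For $k=1$ this follows from Lemma 1. If it holds for $k$, then the inputs to each attempt at level $k+1$ are i.i.d., and $\delta+\Delta_k\le14b^4\delta\le1/(24b^{14})$. Lemma 2 applies. Attempts within a call are i.i.d., so the claim follows for $k+1$.

Since $\mu\ge1/b$, the conditional law of each output has divergence at most $b\Delta_r^2$ from $Q_{\pi^{(i)}}$. By Fact 1, the hybrid and ideal transcripts of the learner are within
$$d_1=\sqrt{nb}\,(336b^{18}\delta)^r$$
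in total variation.

**The real experiment is close to the hybrid.** Consider the first $N_1$ tails together with the votes and the learner's choices, in the order generated. Votes and choices have the same conditional laws in both experiments. Each tail contributes at most $2b^5(10b^3\delta)^{2r}$ to the divergence, by Lemma 1 and convexity. By Fact 1, the two laws are within
$$\sqrt{N_1b^5}\,(10b^3\delta)^r\le\sqrt n\,(60b^6\delta)^r=:d_2.$$

**The log is long enough.** In the hybrid, Lemma 2 and Fact 2 show that the first $16N_{k+1}$ attempts at level $k+1$ contain at least $N_{k+1}$ successes, except with probability $e^{-N_{k+1}}$. These attempts use $N_k$ calls to Draw($k$). Hence $N_1$ tails suffice for $n$ outputs, except with probability $\sum_{k=2}^re^{-N_k}$.

In the real experiment, put $a=\varepsilon^\ell(2b^2)^{-r}$. Using $2rL+1\le3L2^r$ and the condition on $n$,
$$\frac{5\ell N_1}{a}\le\frac{5(2rL+1)(36b^6)^{r-1}(2b^2)^r\,n}{\varepsilon^\ell}\le\frac{L(144b^8)^r\,n}{\varepsilon^\ell}\le T.$$
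The first $T$ rounds therefore contain at least $4N_1/a$ blocks. By Lemma 1 and Fact 2, they supply $N_1$ tails except with probability $e^{-N_1}$.

**Combining the bounds.** Fix a measurable set of completed transcripts. Consider the event that the first $N_1$ tails suffice and produce a transcript in this set. Comparing its probability across the experiments shows that the real probability of the set is at least its ideal probability minus
$$d_1+d_2+\sum_{k=1}^re^{-N_k}\le\sqrt n\,(b^{30}\delta)^r+2e^{-n}.$$
The ideal experiment never fails, so this bounds the total variation distance. ∎

### B.2 Proof of Lemma 1

Define the kernels
$$F(s,s')=\frac{p(s,s')\,\hat\mu(s')}{\hat p(s,s')},\qquad E(s,s')=F(s,s')-\hat\mu(s').$$
Then $F\ge b^{-3}$ and $\|E\|\le b^2\delta$. For a density $f$ we have $fF=\hat\mu+fE$. Put $c_f=\int fF\,d\lambda$ and $\Phi f=fF/c_f$.

**The map $\Phi$ is a strong contraction.** Let $\mathcal D$ be the set of densities with norm at most $4b$. It contains $\hat\mu$ and every $p(s,\cdot)$. For $f\in\mathcal D$,
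$$|c_f-1|\le\|fE\|\le4b^3\delta\le\tfrac12.$$
Hence $\|\Phi f\|\le2(b+\frac12)\le4b$, so $\Phi$ maps $\mathcal D$ into itself. Also $\Phi f\ge1/(2b^3)$. For $f,g\in\mathcal D$,
$$\Phi f-\Phi g=\frac{(f-g)E-(c_f-c_g)\Phi g}{c_f},\qquad\Phi f-\hat\mu=\frac{fE-(c_f-1)\hat\mu}{c_f}.$$
Since $|c_f-c_g|\le\|(f-g)E\|$, these identities give
$$\|\Phi f-\Phi g\|\le10b^3\delta\,\|f-g\|,\qquad\|\Phi f-\hat\mu\|\le12b^4\delta.$$

Set $\nu=\Phi^r\hat\mu$ and $f_s=\Phi^r\{p(s,\cdot)\}$. Lemma 3 gives $\|\nu-\mu\|\le13b^4\delta$. Since $\|p(s,\cdot)-\hat\mu\|\le b$, we have $\|f_s-\nu\|\le b(10b^3\delta)^r$. Thus, for every $s$,
$$\mathrm{KL}(\mathsf P_{f_s}\|\mathsf P_\nu)=\mathrm{KL}(f_s\|\nu)\le2b^3\|f_s-\nu\|^2\le2b^5(10b^3\delta)^{2r}.\tag{5}$$

**The law of an accepted block.** Condition on everything before a block, including its initial state $Z_0=s$. Multiplying the block's law by the first product in (1) replaces each factor $\pi_t$ by $\varepsilon\pi_e$. By Assumptions 1 and 2, the result is $\varepsilon^\ell$ times the law of a path run under $\pi_e$ from $s$.

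Under that law, $Z_1$ has density $p(s,\cdot)$. The second product in (1) replaces $p$ by $F/b^2$ in the next $r$ steps and does not involve anything after $Z_{r+1}$. So the joint measure of acceptance and the tail is $a(s)\mathsf P_{f_s}$. Here $a(s)$ equals $\varepsilon^\ell b^{-2r}$ times a product of $r$ normalizing constants $c_f\ge1/2$, which gives $a(s)\ge\varepsilon^\ell(2b^2)^{-r}$.

Finally, sum over the index of the first accepted block in a call, and integrate over the history before that block. This expresses $R$ as a probability mixture of the laws $\mathsf P_{f_s}$. Convexity and (5) finish the proof. ∎

### B.3 Proof of Lemma 2

Put $\rho=\eta p-\eta$ and $u=(\rho\hat G)/\hat\mu$. We have
$$\|\eta p-\mu\|\le b\Delta,\qquad\|\rho\|\le2b\Delta,\qquad\sup|u|\le b^3\|\rho\|\le2b^4\Delta.$$

The candidate's state $z$ has density $\eta p$. Given the whole candidate path, the votes are i.i.d. with mean $u(z)/\kappa$, by (2). The candidate is therefore accepted with probability $\{1+v(z)\}/2$, where $v=\psi(u/\kappa)$.

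This probability depends on the candidate only through $z$. Put $g=(\eta p)\cdot(1+v)$. By the Markov property, the accepted path from $z$ onward has law $\mathsf P_{\eta'}$ with $\eta'=g/\int g$. The probability of success is $\frac12\int g$.

Lemma 3 gives $\eta p-\mu=-\rho G$, and $\hat\mu\cdot u=\rho\hat G$. Hence
$$g-\mu=\rho(\hat G-G)+(\eta p-\hat\mu)\cdot u+(\eta p)\cdot(v-u).$$
Using Lemma 3, Fact 4, $\eta p\le b$ and $\Delta\le1$,
$$\|g-\mu\|\le4b^5\delta\Delta+2b^4\Delta\,(b\Delta+2b^3\delta)+\tfrac83b^{13}\Delta^3\le8b^{13}(\delta+\Delta)\Delta.$$
The right side is at most $1/2$, and $|\int g-1|\le\|g-\mu\|$. So the probability of success is at least $1/4$, and
$$\|\eta'-\mu\|\le2(1+b)\|g-\mu\|\le24b^{14}(\delta+\Delta)\Delta.\qquad∎$$

### B.4 Proof of Corollary 1

The right side of (3) is $O(T^{1/2-\beta r})+2e^{-n}$, which tends to zero. Applying a measurable statistic cannot increase total variation distance. ∎

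### B.5 Proof of Proposition 1

Let $D_i(q)$ be the $i$th summand in (4), so that $|D_i(q)|\le2b\varepsilon^{-2L}$. The change of measure in B.2 gives
$$\mathbb E[D_i(q)\mid\text{past}]=\iint p(Z_{i0},s)\,\{q(s,s')-p(s,s')\}^2\,\lambda(ds)\lambda(ds')-c_i,$$
where $c_i$ does not depend on $q$. The double integral lies between $b^{-1}\|q-p\|^2$ and $b\|q-p\|^2$.

By Fact 3 and a union bound, with probability at least $1-\gamma$, every average $N^{-1}\sum_iD_i(q)$ is within
$$\zeta=4b\varepsilon^{-2L}\sqrt{2\log(2|\mathcal Q|/\gamma)/N}$$
of the average of its conditional means. On this event, minimality gives $b^{-1}\|\hat p-p\|^2\le b\|q-p\|^2+2\zeta$ for all $q\in\mathcal Q$. ∎

### B.6 Proof of Corollary 2

Conditionally on the first half of the log, the second half satisfies Assumptions 1–3 and the pilot is fixed. Theorem 1 applies to it, with $\gamma$ added to the error.

For (a), put $u=T^{-1/(4+\omega)}$. Let $\mathcal Q\subset\mathcal F$ be a $u$-net with $\log|\mathcal Q|=O(u^{-\omega})$, and let $\gamma=\exp(-u^{-\omega})$. Proposition 1 gives $\delta=O(u)$. Any fixed $r\ge(4+\omega)(k+1/2)$ now suffices.

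For (b), the set $\mathcal K$ is separable in $L^2$. Let $\mathcal Q$ contain the first $T$ terms of a dense sequence, and let $\gamma=\exp(-\log^2T)$. For each fixed $p$, Proposition 1 gives a deterministic $\delta_T\to0$ that does not depend on the logging policy. Take
$$r=\Big\lfloor\frac{\xi\log T}{2\log(C\varepsilon^{-2L})}\Big\rfloor.$$
For large $T$, Theorem 1 allows $n$ up to $\varepsilon T^{1-\xi/2}/(2L)\ge T^{1-\xi}$. Since $r\asymp\log T$ and $\delta_T\to0$, the term $(C\delta_T)^r$ decays faster than every power of $T$. ∎

### B.7 Proof of Theorem 3

**Hiding a finite chain.** Let $U_t$ be a controlled chain on $\{-1,1\}^D$, with $U_1$ uniform and $Y_t$ a function of $U_t$. Divide $[0,1)$ into $K2^D$ equal intervals. Label them $(c,z)$, with *cell* $c\in[K]$ and *code* $z\in\{-1,1\}^D$.

A *key* $\sigma=(\sigma_1,\dots,\sigma_K)$ assigns a sign vector to each cell. For a state $s$ with label $(c,z)$, put $u_\sigma(s)=z\odot\sigma_c$, the coordinatewise product.

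Draw cells $c_t$ i.i.d. uniformly, and let $S_t$ be uniform on the interval labeled $(c_t,U_t\odot\sigma_{c_t})$. For each key this defines an environment with $U_t=u_\sigma(S_t)$. Its transition density at $(s,s')$ is that of $U$, relative to the uniform law, evaluated at $(u_\sigma(s),u_\sigma(s'))$.

Now draw the key uniformly. Let $\mathcal E$ be the event that $c_1,\dots,c_{T+1}$ are distinct, and take $K$ so large that $\mathbb P(\mathcal E)\ge0.99$. Given $\mathcal E$ and the cells, the observed codes are i.i.d. uniform and independent of the sequences $(A_t)$ and $(U_t)$. Thus, on $\mathcal E$, the log consists of the actions, the outcomes and independent noise.

**Part (a).** Take $D=1$ and $Y_t\equiv1$. Let the transition density of $U$ be 1 under action 0, and $1+\delta\,\mathbf 1\{U_t=1\}\,U_{t+1}$ under action 1.

Put $\varphi=\delta/2$ and $h_k=\sum_{i=1}^k\varphi^i$. Under action 1, $\mathbb E[U_{t+1}\mid U_t]=\varphi(1+U_t)$, so the stationary mean under $\pi_e$ is $h_\infty$. Let $R_t$ be the number of consecutive actions equal to 1 immediately before time $t$. Given all the actions,
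$$\mathbb E[U_t]=h_{R_t},\qquad|\mathrm{Cov}(U_t,U_{t'})|\le\varphi^{|t-t'|}.$$

Let $\mathcal T_\sigma$ be the event that the $n$ output states $s_1,\dots,s_n$ lie in distinct cells and
$$\frac1n\sum_{i=1}^nu_\sigma(s_i)\ge h_\infty-\frac{\varphi^j}4.$$
Enlarge $K$ so that $n^2/K\le0.01$. Since $n\varphi^{2j}\ge1000$, Chebyshev's inequality gives $Q^{\otimes n}(\mathcal T_\sigma)\ge1-0.01-0.016$ for every key.

For the procedure, the expected number of times $t\le T+1$ with $R_t\ge j$ is at most $T\varepsilon^j\le n/40$. This number exceeds $n/2$ with probability at most $0.05$.

Condition on the log and the procedure's randomness. Suppose that $\mathcal E$ holds, that there are at most $n/2$ such times, and that the output cells are distinct. Each $u_\sigma(s_i)$ is then either an independent fair sign, if its cell was never visited, or a known sign times some $U_t$. Different $i$ correspond to different $t$.

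Every conditional mean is at most $h_\infty$, and at least half are at most $h_{j-1}\le h_\infty-\varphi^j$. The average therefore has conditional mean at most $h_\infty-\varphi^j/2$. Its conditional variance is at most $2/n$, because $\varphi\le1/4$. Chebyshev's inequality bounds the conditional probability of $\mathcal T_\sigma$ by $0.032$.

Averaged over keys, the procedure gives $\mathcal T_\sigma$ probability at most $0.01+0.05+0.032<0.1$. For some key the total variation distance therefore exceeds $1/2$.

**Part (b).** Take $D=j$ and $Y_t=U_{t,j}$, and write $U_{t,0}=1$. Let the transition density of $U$ be 1 under action 0, and
$$1+\tau\sum_{i=1}^jU_{t,i-1}U_{t+1,i}$$
under action 1. For $0\le\tau\le\delta/j$ these environments lie in $\mathfrak M(\delta)$. Under action 1, $\mathbb E[U_{t+1,i}\mid U_t]=\tau U_{t,i-1}$, so $\mathbb E_Q[Y]=\tau^j$. Let $a$ be the minimum in the statement. We compare $\tau=a^{1/j}$ with $\tau=0$.

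Condition on the actions, and expand the product of the transition densities of $U_1,\dots,U_T$. In each term, every time $t$ with $A_t=1$ contributes either 1 or a single edge from $(t,i-1)$ to $(t+1,i)$.

Integrate out the coordinates $1,\dots,j-1$. A term survives exactly when each vertex at those levels has either no edge, or one incoming and one outgoing edge. Its edges then form complete paths from $(t-j,0)$ to $(t,j)$, using disjoint sets of transitions. Each such path requires $R_t\ge j$, with $R_t$ as in part (a), and contributes $aY_t$.

A collection of paths is determined by its endpoints. The likelihood ratio of $(Y_1,\dots,Y_T)$ against fair signs is therefore
$$\Lambda=\sum_{V}a^{|V|}\prod_{t\in V}Y_t,$$
where $V$ ranges over a family of distinct subsets of $\mathcal R=\{t\le T:R_t\ge j\}$. By orthogonality, $\mathbb E_0[\Lambda^2]\le(1+a^2)^{|\mathcal R|}$. Jensen's inequality bounds the conditional divergence by $\log\mathbb E_0[\Lambda^2]\le a^2|\mathcal R|$.

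Averaging over actions, the divergence between the two laws of $(A_t,Y_t)_{t\le T}$ is at most $a^2T\varepsilon^j\le1/16$. With a random key, the two laws of the whole log are within $\sqrt{1/32}+0.01<0.19$ in total variation.

Under $\tau=0$, the interval thus contains 0 with probability at least $0.9$, and contains $a$ with probability at least $0.71$. It contains both with probability at least $0.61$. The same holds for some fixed key. ∎

### B.8 Proof of Corollary 3

For the lower bound on $n^\star$, take $r=\lceil J\rceil+1$. Since $C\delta\le\sqrt\delta$,
$$\sqrt T\,(C\delta)^r\le\sqrt\delta\le1/8.$$
Put $x=T\varepsilon^{2r+1}/C^r$. If $x\ge3$, Theorem 1 with $n=\lfloor x\rfloor$ has error at most $1/8+2e^{-3}<1/4$. Otherwise $n^\star\ge1>x/3$. In both cases $n^\star\ge x/3$, and $r\le J+2$ gives the stated bound.

For the upper bound, take $j=\lfloor J/8\rfloor$. The claim is trivial if $j=0$. Otherwise $(2/\delta)^{2j}\le\delta^{-4j}\le\sqrt T$, and Theorem 3(a) applies.

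Statement 1 says that $J$ is bounded, so the two bounds make it equivalent to statement 2. It implies statement 3 by Theorem 1 and Hoeffding's interval.

If statement 1 fails, then $\delta_T=T^{-o(1)}$ along a subsequence. For each fixed $j$, the bound in Theorem 3(b) eventually equals $\frac14\varepsilon^{-j/2}T^{-1/2}$ along that subsequence. Since $j$ is arbitrary, statement 3 fails. ∎
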